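# Collision-Tolerant Fluxonium Processor with Fixed Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frequency collisions limit the size of superconducting processors that have no tunable couplers. We propose a way to operate a square lattice of inductively coupled fluxoniums in which only nearest neighbors need to be detuned. Synchronized flux pulses, given in closed form, apply controlled-Z gates to any set of disjoint neighboring pairs at once. In the spin model of the lattice, we prove a bound on the coherent error that is independent of chip size, uses no rotating-wave approximation, and holds through every resonance among more distant qubits. For a 200 MHz minimum detuning and a 300 ns layer, the bound is $1.2\times10^{-3}$ per qubit, and the leading-order error is below $4\times10^{-5}$. The scaling with gate time is also proved for multilevel circuits. At a frequency dispersion of 42 MHz, the fabrication yield exceeds 96% for $10^6$ qubits, compared with 60% for $10^4$ qubits in the original fluxonium blueprint. Under the same dispersion and frequency window, no cross-resonance allocation with fixed gate directions and collision windows of at least 1 MHz can reach this yield. The cost is added flux-noise dephasing, which we estimate.

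## I. Introduction

A fault-tolerant quantum computer is expected to need of order a million physical qubits, with most of them undergoing gates at the same time [1]. Fixed couplings keep the wiring of such a machine simple. They also make its performance depend on accidental resonances between fabricated qubit frequencies, and the chance that a chip avoids all of these falls exponentially with its size [2].

Fluxonium [3] eases this problem through its large anharmonicity. Nguyen *et al.* [4] proposed a square lattice of directly coupled fluxoniums with frequencies between 0.2 and 1.2 GHz, operated by cross-resonance (CR) or AC-Stark controlled-Z (CZ) gates. They simulated isolated pairs and adopted frequency constraints aimed at a gate error below $10^{-2}$. For CZ gates, they estimated a 60% yield for $10^4$ qubits at a dispersion $\sigma_f=42$ MHz.

Since then, a CR gate on an inductively coupled pair has reached 99.94% fidelity [5], and spectators have been simulated in a four-qubit chain [6]. Huang and Andersen derived collision windows and yields for capacitively coupled fluxonium CR lattices [7]. For transmons, an AC-Stark design has a predicted yield of 80% on a distance-23 square lattice [8]. Tunable couplers suppress spectator errors at the price of more hardware [9].

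Two works are closest to ours. Ma *et al.* [10] demonstrated a CZ gate on one inductively coupled pair by tilting both quantization axes with flux pulses. They suggested that tunable couplers might be needed to use it at scale. Lupo *et al.* [11] simulated such gates on up to four flux qubits sharing a cavity, and found errors near $10^{-4}$ away from a comb of spectator resonances. To our knowledge, none of these schemes has an error bound for a whole lattice that stays valid on its resonances.

In this work, we obtain such a bound. All qubits follow the same tilt angle up to a sign, so neighboring frequencies never approach each other. The gate runs within a factor of two of its speed limit, so the coupling can be at least ten times weaker than in Ref. [4]. Higher-order resonances can then be tolerated without being avoided. We borrow the tilt-activated interaction [10,11], inverse engineering of single-axis pulses [12], Hadamard sign patterns assigned by graph coloring [13], net-zero pulses [14], and the Schrieffer–Wolff transformation [15]. The synchronized protocol, its error bounds, and the resulting yield are our contribution. All numbers that we derive come from closed formulas.

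Section II defines the model, and Sec. III gives the single-qubit pulses. In Sec. IV we construct the gate layer and state its error bounds, which are proved in the appendices. We compute the yield in Sec. V and summarize in Sec. VI.

## II. Fluxonium lattice

We consider $N$ fluxoniums at half flux quantum on any finite part of the square lattice. Inductively coupled fluxoniums behave closely like transversely coupled spins [4,16]. With $\hbar=1$,

$$
H(t)=\sum_i\Big[\frac{\omega_i}{2}Z_i+f_i(t)X_i\Big]+\sum_{e=(a,b)}J_eX_aX_b , \tag{1}
$$

where $f_i$ is set by the flux line of qubit $i$ and $J_e>0$. Higher levels are restored in Sec. IV C. Our only assumption on the frequencies is that, for some $\gamma>0$,

$$
\omega_i\ge\gamma\ \text{ for every qubit},\qquad |\omega_a-\omega_b|\ge\gamma\ \text{ for every edge}. \tag{2}
$$

Second neighbors may be degenerate, and relations such as $\omega_a=2\omega_b$ or $\omega_m=\omega_i+\omega_k$ are allowed.

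Exact eigenstates can be delocalized at these resonances. We therefore use the locally dressed computational states $e^{-iS_0}|z\rangle$, where $z$ is a bit string and

$$
S_0=\sum_{e=(a,b)}J_e\,\frac{\omega_aY_aX_b-\omega_bX_aY_b}{\omega_a^2-\omega_b^2}. \tag{3}
$$

For a propagator $U$ and a target gate $U_{\rm id}$, we expand the error operator in Pauli strings, $e^{iS_0}Ue^{-iS_0}U_{\rm id}^\dagger=\sum_P e_PP$. The error of a set of qubits $\Lambda$ is

$$
\mathcal E_\Lambda=\sum_{P\ \text{acting nontrivially on}\ \Lambda}|e_P|^2 . \tag{4}
$$

This is the probability of any error in $\Lambda$ after Pauli twirling. When $\Lambda$ is the whole chip, it is the process infidelity.

## III. Single-qubit control

We first tilt one qubit along a prescribed angle $\theta(t)$ with no diabatic error, following the approach of Ref. [12]. Assume $|\dot\theta|<\omega$, and set

$$
\sin\chi=\dot\theta/\omega,\qquad 2f=\dot\chi+\omega\cos\chi\tan\theta . \tag{5}
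$$

In the frame $G=e^{-i\chi X/2}e^{-i\theta Y/2}$, the Hamiltonian $\omega Z/2+fX$ becomes

$$
\tfrac12(\omega\sin\chi-\dot\theta)Y+\tfrac12\omega\cos\chi\,(Z\cos\theta-X\sin\theta)+(f-\tfrac12\dot\chi)(X\cos\theta+Z\sin\theta).
$$

Equation (5) cancels the $X$ and $Y$ terms. What remains is $\Omega Z/2$, with

$$
\Omega=\frac{\sqrt{\omega^2-\dot\theta^2}}{\cos\theta},\qquad G^\dagger XG=X\cos\theta+Z\sin\theta . \tag{6}
$$

This frame coincides with the laboratory frame whenever $\theta=\dot\theta=0$.

The longitudinal part of $X$ in Eq. (6) does not depend on $\omega$. Moreover, two qubits with $\omega_a>\omega_b$ that follow $\pm\theta(t)$ obey $\Omega_a-\Omega_b\ge(\omega_a-\omega_b)/\cos\theta$. A synchronized tilt therefore never reduces their detuning.

## IV. Multi-qubit gates

### A. Parallel controlled-Z layer

We divide the gate time $T$ into four equal slots. In each slot, $\theta$ rises to $\pi/3$ as $(\pi/6)[1-\cos(\pi t/\tau)]$ with $\tau=T/20$, stays there for $3\tau$, and returns symmetrically to zero. Qubit $i$ follows $s_i\theta(t)$, where the sign $s_i=\pm1$ is constant within a slot.

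We write $p=\sin\theta$ and $c=\cos\theta$. In the frame of Sec. III, the lattice Hamiltonian is exactly $H_0+D+R$, where

$$
\begin{aligned}
H_0&=\sum_i\frac{\Omega_i}{2}Z_i,\qquad D=p^2\sum_eJ_es_as_bZ_aZ_b,\\
R&=\sum_eJ_e\big[pc\,(s_aZ_aX_b+s_bX_aZ_b)+c^2X_aX_b\big].
\end{aligned} \tag{7}
$$

To select a set of disjoint pairs, contract each pair to one vertex. The resulting graph is planar and hence four-colorable. Assign to the colors the orthogonal sign patterns

$$
(+,+,-,-),\quad(+,-,-,+),\quad(+,-,+,-),\quad(+,+,+,+).
$$

Gate partners share a pattern. On every other edge, $D$ integrates to zero for any value of $J_e$.

The XZZX surface code [17] needs only the first three patterns, all of which are net-zero. Up to a rotation, each of its layers pairs the ancilla at $(x,y)$, with $x+y$ even, with the qubit at $(x+1,y)$. Adjacent pairs differ in $x$ by 1 or 2, so $x \bmod 3$ is a valid coloring.

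The mean of $p^2$ over a ramp is $\frac12-\frac14\mathrm J_0(\pi/3)=0.3140$, where $\mathrm J_0$ is the Bessel function. Thus $\int_0^Tp^2dt=0.5756\,T$, and we choose the nominal coupling

$$
J=\frac{\pi}{4\int_0^T p^2dt}=\frac{1.3645}{T}. \tag{8}
$$

For $J_e=J$, the Hamiltonian $H_0+D$ applies $e^{-i\pi ZZ/4}$ to every selected pair, together with $Z$ rotations. This is the target $U_{\rm id}$, a CZ layer up to virtual $Z$ gates. An isolated pair requires $JT\ge\pi/4$ under any local control [18].

### B. Coherent error

Let all couplings satisfy $J_e\le rJ$ with $r\ge1$, and let $\gamma T\ge231$. For any set $\Lambda$, let $n$ be the number of qubits within lattice distance two of $\Lambda$. Our main result, proved in Appendix A, is that Eq. (2) implies

$$
\sqrt{\mathcal E_\Lambda}\le r^2\sqrt{n\varepsilon}+\frac\pi4\Big[\sum_e\Big(\frac{J_e}{J}-1\Big)^2\Big]^{1/2},
\qquad
\varepsilon=\Big[\frac{6.62}{\gamma T}+\frac{2400}{(\gamma T)^2}\Big]^2 . \tag{9}
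$$

The sum runs over the selected pairs that meet $\Lambda$. The bound contains all orders in $J$, all counter-rotating terms, and all spectators. It does not depend on $N$.

For equal couplings it reads $\mathcal E_\Lambda\le n\varepsilon$, so $\varepsilon$ bounds the error per qubit. With one gate per two qubits, and the usual factor $4/5$ between process and average infidelity, this corresponds to $8\varepsilon/5$ per gate. A small region is also charged for errors that reach it from adjacent gates: a single pair has $n=18$.

Equation (9) is conservative because it treats every second-order term as resonant. Appendix B removes the terms that cannot resonate. For equal couplings and calibrated $Z$ phases, the process infidelity then obeys

$$
\mathcal E_{\rm chip}\le\frac{5.3\,N}{(\gamma T)^2}+O(T^{-3}). \tag{10}
$$

The remainder may depend on $N$, but it is uniform over all frequencies in a bounded window that satisfy Eq. (2). Table I lists both results.

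**Table I.** Coherent error of a full CZ layer with equal couplings.

| $\gamma/2\pi$ (MHz) | $T$ (ns) | $J/2\pi$ (MHz) | Bound per qubit, Eq. (9) | Same, per gate | Leading term per qubit, Eq. (10) |
|---|---|---|---|---|---|
| 200 | 200 | 1.09 | $4.2\times10^{-3}$ | $6.7\times10^{-3}$ | $8.4\times10^{-5}$ |
| 200 | 300 | 0.72 | $1.2\times10^{-3}$ | $1.9\times10^{-3}$ | $3.8\times10^{-5}$ |
| 500 | 200 | 1.09 | $2.8\times10^{-4}$ | $4.5\times10^{-4}$ | $1.4\times10^{-5}$ |
| 500 | 300 | 0.72 | $9.5\times10^{-5}$ | $1.6\times10^{-4}$ | $6.0\times10^{-6}$ |

Unequal couplings are also tolerated. With a 2% rms spread, $r=1.1$, and no calibration of individual pairs, the second row becomes $4.5\times10^{-3}$ per gate.

The weak coupling is essential. By Eq. (B2) at $\theta=0$, degenerate second neighbors exchange excitations through a qubit $m$ with amplitude $2J^2\omega_m/(\omega_m^2-\omega_i^2)$. For the 11 MHz coupling of Ref. [4] and $\omega_i<\omega_m\le2\pi\times1.2$ GHz, this is at least 0.2 MHz. Even that value swaps 6% of an excitation in 200 ns, and the CZ constraints of Ref. [4] do not exclude this resonance.

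Idling and single-qubit gates need no further frequency rule. For arbitrary pulses $|f_i(t)|\le\bar f(t)$ of duration $t_g$, Appendix A bounds the error relative to uncoupled evolution by

$$
\sqrt{\mathcal E_\Lambda}\le\sqrt n\,\frac{rJ}{\gamma}\Big(2.11\int\bar f\,dt+4.87\,rJt_g+3.7\,\frac{rJ}{\gamma}\Big). \tag{11}
$$

For simultaneous 10 ns pulses with $\int\bar f\,dt=\pi/2$, the second row of Table I gives $1.7\times10^{-4}$ per qubit.

### C. Higher levels

The tilt doubles each qubit frequency, so real circuits will deviate from the spin model. We now keep any fixed number of nondegenerate levels per fluxonium, with circuit parameters in a compact set. The coupling is $(-j_e\varphi_a\varphi_b+j'_en_an_b)/T$, where $\varphi_i$ and $n_i$ are the phase and charge operators and $j_e,j'_e$ are bounded. We apply flux offsets $s_i\eta_i\theta(t)$ with bounded amplitudes $\eta_i$.

Assume that the instantaneous $0$–$1$ frequencies obey Eq. (2) throughout the pulse. Assume also that each $1$–$2$ frequency exceeds the neighboring $0$–$1$ frequencies by at least $\gamma$. The amplitudes are calibrated so that the first-order $ZZ$ angle of each selected pair is $\pm\pi/4$.

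Appendix C shows that the probability of an error or of leakage in any fixed region is then at most $C/T^2$. The constant $C$ is independent of $N$ and of all other relations among the frequencies. No cancellation of the static $ZZ$ rate is required.

### D. Flux noise

A tilted qubit is sensitive to flux noise at first order. For a net-zero pattern and a two-sided spectrum $A_\Phi^2/|f|$, the lowest-order phase-flip probability per layer satisfies (Appendix D)

$$
\varepsilon_Z\le0.30\,(\kappa A_\Phi T)^2,\qquad \kappa=8\pi^2E_L\varphi_{01}/\Phi_0 , \tag{12}
$$

with the inductive energy $E_L$ in cyclic frequency units.

Take $A_\Phi=10^{-6}\Phi_0$, $\varphi_{01}=2.5$, and $T=300$ ns. Equation (12) gives $2.7\times10^{-4}$ for $E_L=0.5$ GHz and $1.1\times10^{-3}$ for $E_L=1$ GHz. Flux noise can therefore exceed the relaxation error of $3\times10^{-4}$ per gate estimated in Ref. [4], and it favors small $E_L$.

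Repeating the pattern $k$ times within $T$ divides the bound (12) by $k$. In Eq. (9), it replaces 2400 by $2400k^2$ and requires $\gamma T\ge231k$.

## V. Frequency allocation

### A. Fabrication yield

We model fabrication by independent Gaussian frequency errors of width $\sigma_f$. We require every fabricated qubit to lie in the 0.2–1.2 GHz window of Ref. [4]. With $\gamma/2\pi=200$ MHz, the only other requirement is that neighbors differ by at least 200 MHz.

A checkerboard with nominal frequencies 430 and 970 MHz suffices. Let $q(z)\le e^{-z^2/2}/(z\sqrt{2\pi})$ be the Gaussian tail probability. There are at most $2N$ edges, so with $\sigma_f$ in MHz the yield obeys

$$
y\ge1-N\Big[q\Big(\frac{230}{\sigma_f}\Big)+q\Big(\frac{770}{\sigma_f}\Big)+2q\Big(\frac{340}{\sqrt2\,\sigma_f}\Big)\Big]. \tag{13}
$$

At $\sigma_f=42$ MHz this gives $y\ge1-3.4\times10^{-8}N$. The yield exceeds 99.96% for $10^4$ qubits, 96% for $10^6$, and 60% for $10^7$. At equal yield and dispersion, the chip is a thousand times larger than that of Ref. [4]. Every accepted chip satisfies Eq. (9) with all of its gates running together.

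Better fabrication can instead be spent on lower error. At $\sigma_f=10$ MHz, nominal frequencies of 560 and 1140 MHz allow $\gamma/2\pi=500$ MHz. The same argument then gives $y>98\%$ for $10^6$ qubits.

### B. Comparison with cross-resonance lattices

Better optimization of a CR allocation cannot close this gap. In CR lattices [4,7], neighbors must be detuned, and each target must also be detuned from the other neighbors of its control. Suppose that a collision occurs whenever one of these detunings is below $w$. We use the same disorder and window as above, with gate directions fixed at design time as in Ref. [4].

Tile a $1000\times1000$ chip with $2\times5$ blocks. The middle $2\times3$ part of a block has six qubits and seven edges, so one of its qubits controls two targets. That qubit also has a third neighbor in the block. These four qubits must be pairwise detuned.

Let $m=1000/(2+3\sqrt2)=160.2$ MHz. Since the window is 1000 MHz wide, one of the following holds for their nominal frequencies:

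- One of them is within $m$ of an end of the window, or outside it. At $\sigma_f=42$ MHz, this qubit fails with probability at least $q(3.815)>6.8\times10^{-5}$.
- Two of them differ by at most $\sqrt2\,m$. By convexity of the Gaussian density in its tail, this pair collides with probability at least $9.2\times10^{-6}\,(w/\text{MHz})$ for $w\le20$ MHz.

The $10^5$ blocks fail independently. Every such CR allocation therefore has

$$
y\le40\%\ \text{ for } w\ge1\text{ MHz},\qquad y\le0.12\%\ \text{ for } w\ge8\text{ MHz}. \tag{14}
$$

Reference [4] uses $w=20$ MHz. The same limits apply to any scheme that must keep both first and second neighbors detuned by $w$.

## VI. Summary

We have constructed a parallel CZ layer for fluxoniums with fixed couplings. In the spin model, its coherent error is bounded on a lattice of any size under a nearest-neighbor detuning rule. The bound per gate is below the $10^{-2}$ target of Ref. [4], and a two-frequency checkerboard supports a thousand times more qubits at the same yield.

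The numerical constants belong to the spin model. For multilevel circuits we proved the scaling and its uniformity, but did not evaluate the constant. Classical control crosstalk, pulse distortion, stray long-range couplings, and readout are not modeled. The gain is in scale and in tolerance to fabrication errors, since flux noise can leave the total error above that of the best isolated microwave gates.

## Appendix A: Lattice error bound

We use the operator norm $\|\cdot\|$ and the normalized Hilbert–Schmidt norm $\|O\|_2^2=2^{-N}\mathrm{Tr}\,O^\dagger O$. The latter is unitarily invariant and makes Pauli strings orthonormal. In this norm, $\sqrt{\mathcal E_\Lambda}$ is the distance from the error operator to the operators that act trivially on $\Lambda$. By Duhamel's formula, two propagators differ by at most the time integral of the norm of their Hamiltonian difference.

We write $u=p^2\le3/4$ and $\bar J=rJ$. The peak tilt rate is $v=\pi^2/(6\tau)<32.90/T$, so $v\le\gamma/7$.

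*Generator on one edge.* For an edge with $\omega_a>\omega_b$, write $R_e=J_e\sum_\mu A_\mu P_\mu$, using these definitions:

| $\mu$ | $P_\mu$ | $Q_\mu$ | $A_\mu$ | $w_\mu$ |
|---|---|---|---|---|
| 1 | $s_aZX$ | $s_aZY$ | $pc$ | $\omega_b\ge\gamma$ |
| 2 | $s_bXZ$ | $s_bYZ$ | $pc$ | $\omega_a\ge2\gamma$ |
| 3 | $(XX+YY)/\sqrt2$ | $(YX-XY)/\sqrt2$ | $c^2/\sqrt2$ | $\omega_a-\omega_b\ge\gamma$ |
| 4 | $(XX-YY)/\sqrt2$ | $(YX+XY)/\sqrt2$ | $c^2/\sqrt2$ | $\omega_a+\omega_b\ge3\gamma$ |

The eight operators are orthonormal. Let $\nu_\mu$ be $w_\mu$ with each $\omega$ replaced by $\Omega$. Then $i[P_\mu,H_0]=\nu_\mu Q_\mu$ and $i[Q_\mu,H_0]=-\nu_\mu P_\mu$. Define

$$
S_e=J_e\sum_\mu(\alpha_\mu Q_\mu+\beta_\mu P_\mu),\qquad \alpha_\mu=\frac{cA_\mu}{w_\mu},\qquad\beta_\mu=\frac{c\,\dot\alpha_\mu}{w_\mu}. \tag{A1}
$$

At slot boundaries, $S_e$ is continuous and equals the corresponding term of $S_0$. Substitution gives

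$$
L_e\equiv R_e+i[S_e,H_0]-\dot S_e=J_e\sum_\mu\Big[-\dot\beta_\mu P_\mu+\Big(\nu_\mu-\frac{w_\mu}{c}\Big)(\beta_\mu Q_\mu-\alpha_\mu P_\mu)\Big]. \tag{A2}
$$

The lower bounds on $w_\mu$ imply

$$
\gamma^2|\alpha|^2\le\tfrac59c^4\big(1+\tfrac54u\big)\le\tfrac9{16}c^2 .
$$

Next, $w_\mu^2\beta_\mu/\dot\theta$ equals $g_1=c^2(1-3u)$ for $\mu=1,2$, and $g_2=-3pc^3/\sqrt2$ for $\mu=3,4$. With $g=(g_1,g_2)$,

$$
\gamma^2|\beta|\le\tfrac{\sqrt{17}}4|\dot\theta g|,\qquad \gamma^2|\dot\beta|\le\tfrac{\sqrt{17}}4\big(|\ddot\theta||g|+\dot\theta^2|g'|\big),
$$

where the prime denotes $d/d\theta$. Direct expansion yields

$$
\begin{aligned}
|g|^2&=c^2\big[1-u\big(\tfrac52-6u+\tfrac92u^2\big)\big]\le c^2,\\
|g'|^2&=\tfrac92+19u-23u^2-72u^2\big(\tfrac{13}{12}-u\big)^2\le6.4 .
\end{aligned}
$$

The quadratic in the first line has negative discriminant. In the second line, the subtracted last term is at least $24.5u^2$ for $u\le1/2$, and at least $9/2$ for $1/2\le u\le3/4$. It follows that $\|S_e\|_2\le a$, where

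$$
a=0.765\,c\,\bar J/\gamma\ \text{ on the ramps},\qquad a=0.2594\,\bar J/\gamma\ \text{ on the plateaus}. \tag{A3}
$$

Equation (6) and $v\le\gamma/7$ give $|\nu_\mu-w_\mu/c|\le0.755\,\dot\theta^2/(\gamma c)$. On one ramp, $\int|\ddot\theta|dt=2v$ and $\int\dot\theta^2dt=\pi^2v/12$. Hence $\|L_e\|_2$ has an edge-independent upper bound whose integral over a ramp is at most

$$
\Big[\frac{\sqrt{17}}4\Big(2+\sqrt{6.4}\,\frac{\pi^2}{12}\Big)+0.755\times0.765\,\frac{\pi^2}{12}\Big]\frac{v\bar J}{\gamma^2}\le4.69\,\frac{v\bar J}{\gamma^2}. \tag{A4}
$$

On the plateaus, $L_e=0$.

*Exact transformation.* Let $\Lambda_1$ consist of $\Lambda$ and its neighbors, and let $K$ be the set of edges that meet $\Lambda_1$. These edges touch at most $n$ qubits, so $|K|\le2n$. Let $S$, $L$, and $R_K$ be the sums over $K$, and set $R_{\rm out}=R-R_K$. Write $\mathcal A_\lambda(O)=e^{i\lambda S}Oe^{-i\lambda S}$.

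Transforming states by $e^{iS}$ changes the Hamiltonian to $\mathcal A_1(H_0+D+R)-\int_0^1\mathcal A_\lambda(\dot S)\,d\lambda$. We use the identities

$$
\mathcal A_1(O)=O+\int_0^1\mathcal A_\lambda(i[S,O])\,d\lambda=\int_0^1\mathcal A_\lambda(O+i\lambda[S,O])\,d\lambda,
$$

the second for $R_K$ and the first for the other terms. The result is

$$
H_0+D+R_{\rm out}+\int_0^1\mathcal A_\lambda\big(L+i[S,B_\lambda]\big)\,d\lambda,\qquad B_\lambda=D+\lambda R_K+R_{\rm out}. \tag{A5}
$$

We now bound the integral term.

*First-order remainder.* Different $L_e$ are orthogonal, and there are eight ramps. By Eq. (A4),

$$
\int_0^T\|L\|_2\,dt\le8\sqrt{2n}\times4.69\,\frac{v\bar J}{\gamma^2}\le\frac{2385\,r\sqrt n}{(\gamma T)^2}. \tag{A6}
$$

*Commutator.* For $e\in K$, the edge term of $B_\lambda$ is $(1-\lambda)D_e+\lambda(D_e+R_e)$. Since $\|D_e+R_e\|=J_e$, its norm is at most $\bar J[(1-\lambda)u+\lambda]$. The mean square of this bound over $\lambda$ is

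$$
b^2=\bar J^2(1+u+u^2)/3\ge\bar J^2/3 .
$$

For $e\notin K$, the norm is at most $\bar J\le2b$.

Two distinct edges that share a qubit contribute only weight-three strings on their three-qubit path. Different paths are orthogonal, and at most $6n$ of them contribute. Using $\|[O,O']\|_2\le2\|O\|_2\|O'\|$, each has mean square norm at most $16a^2b^2$.

A commutator on a single edge contains only weight-one strings and has mean square norm at most $4a^2b^2$. At most four edges meet at a qubit, so these terms contribute at most $4\times2n\times4a^2b^2$ in total. Therefore

$$
\int_0^1\|[S,B_\lambda]\|_2\,d\lambda\le\sqrt{128\,n}\;ab .
$$

On the ramps, $c^2b^2=\bar J^2(1-u^3)/3$ gives $ab\le0.442\,\bar J^2/\gamma$. On the plateaus, $ab\le0.228\,\bar J^2/\gamma$. The time integral is at most

$$
\sqrt{128n}\,(0.4\times0.442+0.6\times0.228)\frac{\bar J^2T}{\gamma}\le\frac{6.62\,r^2\sqrt n}{\gamma T}. \tag{A7}
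$$

*Dressing.* At $t=0$ and $t=T$, write $S_0=S+S_{\rm out}$. At these times each edge term has $\|S_e\|\le\bar J/\gamma$ and $\|S_e\|_2\le\sqrt5\,\bar J/(3\gamma)$. Replacing $e^{iS_0}$ by $e^{iS_{\rm out}}e^{iS}$ costs at most $\frac12\|[S_{\rm out},S]\|_2$ at each end. Counting paths as above, the total is at most

$$
2\sqrt{6n}\,\frac{\sqrt5}{3}\,\frac{\bar J^2}{\gamma^2}\le\frac{7r^2\sqrt n}{(\gamma T)^2}. \tag{A8}
$$

*Conclusion.* Up to the errors (A6)–(A8), the dressed gate is the propagator of $H_0+D+R_{\rm out}$, conjugated by $e^{iS_{\rm out}}$. Neither $R_{\rm out}$ nor $S_{\rm out}$ acts on $\Lambda_1$. The terms of $H_0+D$ that meet $\Lambda$ are diagonal and supported in $\Lambda_1$, so they commute with everything else and factor out.

They reproduce the corresponding factor of $U_{\rm id}$, apart from excess angles $(\pi/4)(J_e/J-1)$ on selected pairs. The generators of these angles are orthonormal, which gives the last term of Eq. (9). The remaining factor acts trivially on $\Lambda$. Adding the contributions proves Eq. (9).

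*Single-qubit pulses.* Set $\theta=0$ and include $\sum_if_iX_i$ in $H_0$. Then $L_e=i[S_e,f_aX_a+f_bX_b]$ has weight two and norm at most $2\bar fa$, where now $a=\sqrt5\,\bar J/(3\gamma)$ and $b=\bar J/\sqrt3$. The three contributions are $2\sqrt{2n}\,a\int\bar f\,dt$, then $\sqrt{128n}\,ab\,t_g$, and the left side of Eq. (A8). Their sum gives Eq. (11).

## Appendix B: Leading-order error

Fix $N$, set $J_e=J$, and let $K$ contain all edges. In Eq. (A5), we drop $L$, drop $\beta$, and replace $\mathcal A_\lambda$ by the identity. Each step changes the propagator by $O(T^{-2})$. The remaining perturbation is $M=i[S,D+R/2]$, with

$$
S_{im}=J\Big[pc^2\Big(\frac{s_iZ_iY_m}{\omega_m}+\frac{s_mY_iZ_m}{\omega_i}\Big)+c^3\,\frac{\omega_iY_iX_m-\omega_mX_iY_m}{\omega_i^2-\omega_m^2}\Big]. \tag{B1}
$$

Since $M=O(T^{-2})$, first-order perturbation theory about $H_0+D$ is accurate to $O(T^{-2})$.

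Terms of $M$ that flip exactly one qubit, or exactly two adjacent qubits, oscillate at a frequency of at least $\gamma-O(1/T)$. Their coefficients have total variation $O(T^{-2})$, so integration by parts bounds their contribution by $O(T^{-2})$. Single-qubit $Z$ terms are absorbed into $U_{\rm id}$.

The other terms lie on a path $i$–$m$–$k$, and they either flip both ends or flip nothing. Evaluating the commutators, with $y_i=\omega_m/(\omega_m^2-\omega_i^2)$, gives

$$
M_{imk}=J^2\Big\{\frac{s_is_kp^2c^3}{\omega_m}Z_iZ_mZ_k+c^4y_i\Big[X_i(cZ_m-s_mpX_m)-s_mp\frac{\omega_m}{\omega_i}Y_iY_m\Big]X_k\Big\}+(i\leftrightarrow k). \tag{B2}
$$

Equation (2) implies $|y_i|\le2/(3\gamma)$ and $|y_i|\omega_m/\omega_i\le4/(3\gamma)$. Both maxima occur at $\omega_i=\gamma$ and $\omega_m=2\gamma$. Hence

$$
\|M_{imk}\|_2\le\frac{J^2}{\gamma}\Big[4p^4c^6+\frac{16}9c^8(1+2p^2)\Big]^{1/2}=\frac{4J^2}{3\gamma}\,c^3\Big(1+\frac{p^2}2\Big).
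$$

The factor $c^3(1+p^2/2)$ equals $11/64$ on the plateaus. On the ramps it is at most $c^2$, whose mean is below 0.6861. There are at most $6N$ mutually orthogonal paths, so

$$
\sqrt{\mathcal E_{\rm chip}}\le\sqrt{6N}\,\frac{4J^2T}{3\gamma}\Big(0.4\times0.6861+0.6\times\frac{11}{64}\Big)+O(T^{-2})\le\frac{2.30\sqrt N}{\gamma T}+O(T^{-2}).
$$

Squaring proves Eq. (10).

## Appendix C: Multilevel circuits

In the real instantaneous eigenbases of the individual circuits, the Hamiltonian is $H=H_0(t)+T^{-1}\sum_eB_e(t/T)$. Here $H_0$ is on-site and diagonal, and each $B_e$ is bounded and Lipschitz. Each single-circuit diabatic term has zero diagonal and is assigned to one incident edge.

Let $R_e$ contain the off-diagonal elements of $B_e$ that involve at least one computational state of the pair. Write $B=\sum_eB_e$, $R=\sum_eR_e$, and $H_{\rm ref}=H-R/T$. Every computational product state is an eigenstate of $H_{\rm ref}$.

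Charge has zero diagonal elements, so the $ZZ$ coefficient is $-j_ed_ad_b/T$, where $d_i=(\langle0|\varphi_i|0\rangle-\langle1|\varphi_i|1\rangle)/2$. By parity, $d_i$ is odd in the flux offset. The sign patterns therefore cancel all unselected edges, and $H_{\rm ref}$ implements the calibrated CZ layer exactly. By continuity, calibration is possible whenever the full amplitudes overshoot $\pi/4$.

The assumptions of Sec. IV C separate any two levels joined by $R_e$ by at least $\gamma$. There is thus a bounded $F_e$ with $i[F_e,H_0]=-R_e$ and $\dot F_e=O(1/T)$. Set $F=\sum_eF_e$.

Take an operator $O$ on a fixed region $\Lambda$, with $\|O\|=1$. Let $O_t$ solve $\dot O_t=-i[H_{\rm ref},O_t]$ with $O_T=O$, and define $\tilde O_t=O_t-i[F,O_t]/T$. The first-order terms cancel, leaving

$$
\frac{d\tilde O_t}{dt}+i[H,\tilde O_t]=-\frac iT[\dot F,O_t]+\frac1{T^2}\Big(\big[[B-R,F],O_t\big]+\big[R,[F,O_t]\big]\Big). \tag{C1}
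$$

We use the Lieb–Robinson bound in the following form [19]. For nearest-neighbor interactions of size $O(1/T)$, arbitrary on-site terms, and times up to $T$, one can write $O_t=\sum_\ell O_{t,\ell}$. Each $O_{t,\ell}$ is supported within distance $\ell$ of $\Lambda$ and has norm at most $C'e^{-\ell}$, with $C'$ independent of $N$.

Only polynomially many terms in $\ell$ contribute to each commutator with $O_{t,\ell}$. The right side of Eq. (C1) is therefore $O(T^{-2})$, and $\tilde O_t-O_t=O(1/T)$, both uniformly in $N$. Integrating gives

$$
\|U^\dagger OU-U_{\rm ref}^\dagger OU_{\rm ref}\|=O(1/T).
$$

Thus $E=UU_{\rm ref}^\dagger$ commutes with every unitary on $\Lambda$ up to $O(1/T)$. Averaging over these unitaries places $E$ within $O(1/T)$ of an operator that acts trivially on $\Lambda$. Errors and leakage in $\Lambda$ consequently have probability $O(T^{-2})$.

## Appendix D: Dephasing

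Slow flux noise $\delta\Phi$ shifts a tilted qubit by $\kappa h(t)\,\delta\Phi$, where $h=s_ip$. To lowest order, the phase-flip probability is a quarter of the phase variance,

$$
\varepsilon_Z=\frac{\kappa^2A_\Phi^2}{4}\int\frac{|\hat h(f)|^2}{|f|}\,df .
$$

For a net-zero pattern, $W(t)=\int_0^th\,dt'$ vanishes at both ends, so $|\hat h|=2\pi|f||\hat W|$. The Cauchy–Schwarz inequality and Parseval's identity bound the integral by $2\pi\big(\int h^2dt\int W^2dt\big)^{1/2}$.

We have $\int h^2dt=0.5756\,T$. Also $|W|\le\frac{\sqrt3}2\min(t,T-t)$, so $\int W^2dt\le T^3/16$. This gives Eq. (12). With $k$ repetitions, the last bound becomes $T^3/(16k^2)$.
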